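# Elementary equivalence versus isomorphism, without the Milnor Conjecture

Claude

*Autonomous unpublished manuscript*

## Introduction

This note gives a short proof of the two main theorems of Pop [P], which compare elementary equivalence with isomorphism for function fields. Pop's proof of the arithmetic case rests on the Milnor Conjecture. We replace that input by classical facts about quadratic forms, and we also shorten the geometric part.

We write $K\equiv L$ if the fields $K$ and $L$ satisfy the same sentences in the language of rings. Formulas never have parameters. Three remarks set the stage.

1) If $K\equiv L$, the two fields have the same prime field $k$. The *absolute subfield* of $K$ is the relative algebraic closure of $k$ in $K$.

2) Suppose $K$ is the function field of a hypersurface over $k$ and $K\equiv L$. Then the hypersurface has a point in $L$. To embed $K$ in $L$ one needs a *generic* point, so one needs a formula which forces algebraic independence.

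3) This is already the difficulty in a question of Sabbagh recorded in [P]: can $\mathbb Q(t_1,t_2)$ be elementarily equivalent to a function field in one variable over $\mathbb Q$?

A function field $K|\kappa$ is of *general type* if it has a smooth projective model $X$ of general type, that is, one for which some pluricanonical map is birational onto its image. For a finitely generated field, $\kappa$ is understood to be the absolute subfield. The results to be proved are the following.

**Theorem A** (arithmetic variant, [P]). *Let $K\equiv L$ be finitely generated fields, with absolute subfields $\kappa$ and $\lambda$.*

1. *One has $\kappa\cong\lambda$ and $\operatorname{td}(K|\kappa)=\operatorname{td}(L|\lambda)$.*
2. *Some embedding $\imath:K\to L$ makes $L$ a finite separable extension of $\imath(K)$. If $K$ is of general type, then $K\cong L$.*

**Theorem B** (geometric variant, [P]). *Let $K|\kappa$ and $L|\lambda$ be function fields over algebraically closed fields, with $K\equiv L$.*

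1. *One has $\kappa\equiv\lambda$ and $\operatorname{td}(K|\kappa)=\operatorname{td}(L|\lambda)$.*
2. *If $K|\kappa$ is of general type, there are isomorphic function subfields $K_0|\kappa_0$ of $K|\kappa$ and $L_0|\lambda_0$ of $L|\lambda$ with $K=K_0\kappa$ and $L=L_0\lambda$. If moreover $\kappa\cong\lambda$, then $K|\kappa\cong L|\lambda$.*

Curves over algebraically closed fields were treated earlier by Duret [D1], [D2] and Pierce [Pi]. Pop introduced Pfister forms to detect transcendence degree. Over number fields he proves their isotropy by bounding a cohomological dimension and applying the Milnor Conjecture [V], [O–V–V]. The later work of Poonen [Po] and Poonen–Pop [P–P] on algebraic dependence takes the same route. Dittmann and Pop [D–P] go much further: they characterize each finitely generated field by one sentence, assuming resolution of singularities in characteristic two. Their proof uses, in addition, higher cohomological local-global principles.

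The new step here is the Key Lemma of Section 1. If $u_1,\dots,u_d$ are algebraically dependent, the Tsen–Lang theorem makes their Pfister form isotropic after a finite extension of the constants. The degree of this extension is uncontrolled. But once the form is multiplied by a 2-fold Pfister form with constant entries, the extension can be removed altogether, one quadratic step at a time. No Galois cohomology or $K$-theory is needed.

The tools in that lemma are old. The quadratic step is a case of Scharlau's norm principle [Lam, Ch. VII]; transfers over global fields are studied in [L–W]. The Sylow reduction is familiar from Bass–Tate [B–T]. Descending the Tsen–Lang theorem through a constant extension of degree two is the idea of Pfister's theorem on sums of squares [Pf]. I have not found these tools used to remove the Milnor Conjecture from Theorem A.

The forms in Section 1 are Pop's. So is the plan for Theorem B: pass from $K$ to $L$ and back, compare plurigenera, and minimize the field of definition. We carry it out without his ultrapowers and his theory of approximations.

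Our independence formula depends on $K$ through two integers, which is enough for Theorems A and B. We do not reprove the uniform sentence for the transcendence degree in [P, Section 1].

## 1. Detecting algebraic independence

Call a function field $K|\kappa$ *arithmetic* if $K$ is finitely generated and $\kappa$ is its absolute subfield. Call it *geometric* if $\kappa$ is algebraically closed.

### A) Positive characteristic

A system $u=(u_1,\dots,u_r)$ in a field $M$ of characteristic $p>0$ is *$p$-independent* if the form
$$\sum_{0\le i_1,\dots,i_r<p}u_1^{i_1}\cdots u_r^{i_r}\,X_{i_1\dots i_r}^{\,p}$$
has no nontrivial zero over $M$. Equivalently, $[M^p(u):M^p]=p^r$. We recall a textbook fact.

**Fact 1.1.** *Let $M|\mu$ be a function field over a perfect field of characteristic $p$, with $\operatorname{td}(M|\mu)=e$. Every $p$-independent system, including the empty one, extends to a $p$-independent system of length $e$. Any such system of length $e$ is a separating transcendence basis.*

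*Proof.* Let $x$ be a transcendence basis. Frobenius gives $[M:\mu(x)]=[M^p:\mu(x^p)]$, and hence $[M:M^p]=[\mu(x):\mu(x^p)]=p^e$. Adjoining an element outside $M^p(u)$ multiplies the degree over $M^p$ by $p$, which gives the first assertion.

If $v$ is $p$-independent of length $e$, then $M=M^p(v)$. So every derivation of $M$ vanishing on $\mu(v)$ is zero. This means that $M|\mu(v)$ is finite separable [La2, VIII, §5]. ∎

### B) Characteristic zero: descent of isotropy

For nonzero $a_i$ put $\langle\!\langle a_1,\dots,a_r\rangle\!\rangle=\langle1,a_1\rangle\otimes\dots\otimes\langle1,a_r\rangle$. Besides Witt cancellation, we use four classical theorems on forms in characteristic zero.

- **Tsen–Lang** [La1]. Over a field of transcendence degree $e$ over an algebraically closed field, every quadratic form in more than $2^e$ variables is isotropic.
- **Hasse–Minkowski** [Lam, Ch. VI]. Over a totally imaginary number field, every quadratic form in five variables is isotropic.
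- **Springer** [Lam, Ch. VII]. An anisotropic quadratic form stays anisotropic over every extension of odd degree.
- **Pfister** [Lam, Ch. X]. An isotropic Pfister form is hyperbolic.

**Key Lemma.** *Let $M$ be a finitely generated field of characteristic zero containing $\sqrt{-1}$, with absolute subfield $\mu$. Let $\pi$ be a Pfister form over $M$ which becomes isotropic over $M\overline{\mathbb Q}$. Then $\langle\!\langle a,b\rangle\!\rangle\otimes\pi$ is isotropic over $M$ for all $a,b\in\mu^\times$.*

*Proof.* We consider finite extensions $E|\mu$ inside an algebraic closure of $M$. As $\mu$ is relatively algebraically closed in $M$, we have $[ME:M]=[E:\mu]$. Call $E$ *good* if $\langle\!\langle a,b\rangle\!\rangle\otimes\pi$ is isotropic over $ME$ for all $a,b\in E^\times$.

*Claim. If a quadratic extension $E'=E(\sqrt c)$ of $E$ is good, then $E$ is good.*

Let $a,b\in E^\times$. By Hasse–Minkowski, the equation
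$$ax_1^2+bx_2^2+abx_3^2=r^2-cs^2$$
has a nontrivial solution in $E$. Let $e$ be the common value of the two sides. If $e=0$, then $r=s=0$, so $\langle a,b,ab\rangle$ is isotropic and there is nothing to prove.

Otherwise $\langle a,b,ab\rangle$ represents $e\neq0$. Its determinant is a square, so it is isometric to $\langle e,f,ef\rangle$ for some $f\in E^\times$. Thus
$$\langle\!\langle a,b\rangle\!\rangle\otimes\pi\;\cong\;\langle1,e\rangle\otimes\psi,\qquad\text{where }\psi=\langle1,f\rangle\otimes\pi .$$

Put $z=r+s\sqrt c\in E'^\times$. Since $E'$ is good, the Pfister form $q=\langle1,z\rangle\otimes\psi$ over $ME'$ is isotropic, hence hyperbolic. Let $\tau:ME'\to ME$ be the $ME$-linear map with $\tau(1)=0$ and $\tau(\sqrt c)=1$. For $X=X_1+X_2\sqrt c$ we have
$$\tau(X^2)=2X_1X_2,\qquad \tau(zX^2)=sX_1^2+2rX_1X_2+csX_2^2 .$$
The first form is the hyperbolic plane $\mathbb H$. The second has determinant $cs^2-r^2=-e$, so it is isometric to $\alpha\langle1,-e\rangle$ for some $\alpha\in E^\times$. Since $\psi$ is diagonal with entries in $ME$, we obtain over $ME$
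$$\tau\circ q\;\cong\;(\mathbb H\otimes\psi)\ \perp\ \big(\alpha\langle1,-e\rangle\otimes\psi\big).$$

This nondegenerate form vanishes on a subspace of half its dimension, because $q$ does. So it is hyperbolic, and by Witt cancellation so is $\langle1,-e\rangle\otimes\psi$. As $-1$ is a square in $E$, the latter form is isometric to $\langle1,e\rangle\otimes\psi$. This proves the Claim.

Now choose a finite Galois extension $E_1|\mu$ such that $\pi$ is isotropic over $ME_1$. Then $E_1$ is good. Let $E_0$ be the fixed field of a Sylow $2$-subgroup of $\operatorname{Gal}(E_1|\mu)$. The extension $E_1|E_0$ is a tower of quadratic extensions, so $E_0$ is good by the Claim. Finally, $[ME_0:M]$ is odd, so Springer's theorem shows that $\mu$ is good. ∎

### C) Characteristic zero: anisotropic forms

As in [P], anisotropy comes from an embedding into iterated Laurent series. The choice of two rational entries by means of a suitable prime also appears in [Po].

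**Fact 1.2.** *Let $K|\kappa$ be a function field of characteristic zero and transcendence degree $d$.*

1. *If $K|\kappa$ is geometric, there are $t_1,\dots,t_d\in K^\times$ with $\langle\!\langle t_1,\dots,t_d\rangle\!\rangle$ anisotropic over $K$.*
2. *If $K|\kappa$ is arithmetic, there are $t_1,\dots,t_d\in K^\times$ and nonzero integers $a,\ell$ with $\langle\!\langle a,\ell,t_1,\dots,t_d\rangle\!\rangle$ anisotropic over $K(\sqrt{-1})$.*

*Proof.* Let $A=\kappa$ in case (1) and $A=\mathbb Z$ in case (2). Choose a transcendence basis $t$ of $K|\kappa$, and a primitive element of $K(\sqrt{-1})$ over $\operatorname{Quot}A[t]$ which is integral over $A[t]$. Let $F(t,Y)\in A[t][Y]$ be its minimal polynomial and $D(t)\ne0$ the discriminant. After translating $t$ by an element of $\mathbb Z^d$, we may assume $D(0)\neq0$.

In case (1), Hensel's lemma lifts a root of $F(0,Y)$ to a root of $F$ in $\kappa[[t]]$. So $K$ embeds over $\kappa(t)$ in $\kappa((t_1))\cdots((t_d))$.

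In case (2), the nonconstant polynomial $F(0,Y)\in\mathbb Z[Y]$ has a root modulo infinitely many primes. Choose an odd one, $\ell$, not dividing $D(0)$. The root is simple modulo $\ell$, so it lifts to a root of $F$ in $\mathbb Z_\ell[[t]]$. So $K(\sqrt{-1})$ embeds over $\mathbb Q(t)$ in $\mathbb Q_\ell((t_1))\cdots((t_d))$. Choose $a\in\mathbb Z$ with $-a$ a nonsquare modulo $\ell$.

Over a discretely valued field with uniformizer $\varpi$, let $q$ be a diagonal form with unit entries and anisotropic reduction. Its values at nonzero vectors are nonzero and have even valuation. Hence $q\perp\varpi q$ is anisotropic. In case (1), apply this successively with $\varpi=t_1,\dots,t_d$, starting from $\langle1\rangle$ over $\kappa$. In case (2), apply it with $\varpi=\ell,t_1,\dots,t_d$, starting from $\langle1,a\rangle$ over $\mathbb F_\ell$. ∎

The three subsections combine as follows.

**Theorem 1.3.** *Let $K|\kappa$ be arithmetic or geometric, of transcendence degree $d$. There is a formula $\operatorname{Ind}(T_1,\dots,T_d)$ with the following properties.*

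1. *Some $t\in K^d$ satisfies $\operatorname{Ind}$ in $K$.*
2. *Let $M|\mu$ be a function field of the same kind and characteristic as $K|\kappa$. Every $u\in M^d$ satisfying $\operatorname{Ind}$ in $M$ is part of a separating transcendence basis of $M|\mu$.*

*Proof.* In characteristic $p>0$, let $\operatorname{Ind}$ express $p$-independence and apply Fact 1.1.

In characteristic zero, let $\operatorname{Ind}(u)$ say that all $u_i$ are nonzero and that

- in the geometric case, $\langle\!\langle u_1,\dots,u_d\rangle\!\rangle$ is anisotropic over $M$;
- in the arithmetic case, $\langle\!\langle a,\ell,u_1,\dots,u_d\rangle\!\rangle$ is anisotropic over $M(\sqrt{-1})$, with $a,\ell$ the integers that Fact 1.2 provides for $K$.

The second condition is first-order in $M$. Indeed, it says that the form has no nontrivial zero over the ring $M[Z]/(Z^2+1)$, which is $M(\sqrt{-1})$ or $M\times M$. Property (1) is Fact 1.2.

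For (2), suppose that nonzero $u_1,\dots,u_d$ are algebraically dependent over $\mu$. Then $\overline\mu(u)$ has transcendence degree less than $d$ over $\overline\mu$. By Tsen–Lang, the $2^d$-dimensional form $\pi=\langle\!\langle u_1,\dots,u_d\rangle\!\rangle$ is isotropic over $M\overline\mu$. In the geometric case this contradicts $\operatorname{Ind}(u)$ directly. In the arithmetic case, the Key Lemma applied to $M(\sqrt{-1})$ shows that $\langle\!\langle a,\ell\rangle\!\rangle\otimes\pi$ is isotropic over $M(\sqrt{-1})$, again contradicting $\operatorname{Ind}(u)$. ∎

For example, Sabbagh's two fields are distinguished by the sentence "some $\langle\!\langle2,5,u_1,u_2\rangle\!\rangle$ is anisotropic after adjoining $\sqrt{-1}$".

## 2. Standard facts on function fields

### A) The constants

The device of defining constants by a curve of large genus is well known; compare [D1], [Ko], [P].

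**Fact 2.1.** *Let $K|\kappa$ be geometric. For all sufficiently large $N$ prime to the characteristic, the formula $\exists y\,(x^N+y^N=1)$ defines $\kappa$ in $K$.*

*Proof.* Elements of $\kappa$ satisfy the formula. Fix a transcendence basis $t_1,\dots,t_d$, and let $\Omega_i$ be the algebraic closure of $\kappa(t_j:j\ne i)$ in $\overline K$. Then $K\Omega_i|\Omega_i$ is a function field in one variable, of genus $g_i$ say. Take $N$ with $(N-1)(N-2)/2>g_i$ for all $i$.

Suppose $x^N+y^N=1$ with $x,y\in K$ and $x\notin\kappa$. By the exchange property, $x\notin\Omega_i$ for some $i$. Then $\Omega_i(x,y)\subset K\Omega_i$ is the function field of the Fermat curve, of genus $(N-1)(N-2)/2>g_i$. This is impossible, since the genus cannot drop in a finite extension, separable or not [H, IV.2.5.4]. ∎

### B) Plurigenera and specialization

For a smooth projective variety $X$ put $P_m(X)=\dim H^0(X,\omega_X^{\otimes m})$. If $X$ is of general type with function field $K|\kappa$, there is an $m\geq1$ such that

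$(\ast)$ the quotients of nonzero sections of $\omega_X^{\otimes m}$ generate $K$ over $\kappa$.

The next argument is the usual one for self-maps of varieties of general type; see [I].

**Fact 2.2.** *Let $X,X'$ be smooth projective varieties over a field $\kappa$, with function fields $K,K'$. Suppose that $(\ast)$ holds for $X$ and that $P_m(X')\ge P_m(X)$. Then every $\kappa$-embedding $\imath:K'\to K$ with $K|\imath(K')$ finite separable is onto.*

*Proof.* The corresponding rational map $f:X\dashrightarrow X'$ is defined outside a closed set of codimension at least two. So pullback gives a linear map
$$f^*:H^0(X',\omega_{X'}^{\otimes m})\to H^0(X,\omega_X^{\otimes m}).$$
It is injective by separability, hence bijective by the inequality. Thus every quotient in $(\ast)$ has the form $f^*s/f^*s'=\imath(s/s')$. ∎

Now let $K|\kappa$ be geometric, with a smooth projective model $X$, and fix $m\ge1$. Write $K=\kappa(t,y)$, where $t$ is a transcendence basis. Let $F\in\kappa[T,Y]$ be irreducible with $F(t,y)=0$, and put $n=\deg_YF$. We write $F^h$ for the result of applying a homomorphism $h$ to the coefficients of $F$.

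**Fact 2.3.** *There is a finitely generated $k$-algebra $R\subset\kappa$, containing the coefficients of $F$, such that for every homomorphism $h$ from $R$ to an algebraically closed field $\mu$:*

1. *$F^h$ is irreducible in $\mu[T,Y]$, and $\deg_YF^h=n$;*
2. *$\operatorname{Quot}\big(\mu[T,Y]/(F^h)\big)$ has a smooth projective model $X_h$ over $\mu$ with $P_m(X_h)\ge P_m(X)$.*

*Proof.* For a suitable nonzero $g\in\kappa[T]$, the variety $\operatorname{Spec}\kappa[T,Y,1/g]/(F)$ is isomorphic to an open subset of $X$. These data spread out over some finitely generated $R\subset\kappa$ [EGA, 8.8.2, 8.10.5, 17.7.8]. We get a smooth projective $R$-scheme $\mathcal X$ with $\mathcal X\otimes_R\kappa=X$, and an open immersion
$$\operatorname{Spec}R[T,Y,1/g]/(F)\hookrightarrow\mathcal X .$$
After inverting one element of $R$, we may assume that the nonzero coefficients of $F$ and $g$ are units. We may also assume that $\mathcal X$ and $\operatorname{Spec}R[T,Y]/(F)$ have geometrically integral fibers [EGA, 9.7.7]. This gives (1).

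Put $X_h=\mathcal X\otimes_{R,h}\mu$. It contains the open subscheme $\operatorname{Spec}\mu[T,Y,1/g^h]/(F^h)$, which is nonempty because $F^h$ involves $Y$ and $g^h\neq0$ does not. So $X_h$ is a model as required. The inequality is upper semicontinuity [H, III.12.8] for $\omega_{\mathcal X/R}^{\otimes m}$, since $X$ is a base change of the generic fiber. ∎

## 3. Proof of Theorems A and B

Let $K|\kappa$ and $L|\lambda$ be as in either theorem, and put $d=\operatorname{td}(K|\kappa)$. Fix a formula $\operatorname{Ind}$ for $K$ as in Theorem 1.3, and $t\in K^d$ satisfying it.

The sentence $\exists T\,\operatorname{Ind}(T)$ holds in $K$, hence in $L$. So $\operatorname{td}(L|\lambda)\ge d$, and by symmetry equality holds. Theorem 1.3 now gives:

$(\ast\ast)$ every tuple satisfying $\operatorname{Ind}$ in $K$ or in $L$ is a separating transcendence basis of $K|\kappa$ or $L|\lambda$, respectively.

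### A) The arithmetic variant

Since $\kappa|k$ is finite separable, so is $K|k(t)$. Write $K=k(t,y)$ with $F(t,y)=0$, where $F\in k[T,Y]$ is irreducible. Clearing denominators, we may take its coefficients in the image of $\mathbb Z$. The sentence
$$\exists T\,\exists Y\ \big(\operatorname{Ind}(T)\wedge F(T,Y)=0\big)$$
holds in $K$, so it has a witness $(u,z)$ in $L$. By $(\ast\ast)$, the tuple $u$ is algebraically independent and $L|k(u)$ is finite separable. Hence $(t,y)\mapsto(u,z)$ defines an embedding $\imath:K\to L$ with $L|\imath(K)$ finite separable.

By symmetry there is such an embedding $\jmath:L\to K$ as well. The two embeddings send $\kappa$ into $\lambda$ and $\lambda$ into $\kappa$. Both fields are finite over $k$, so $\kappa\cong\lambda$.

Suppose $K$ is of general type. We conclude as in Clark [C]. The embedding $\sigma=\jmath\imath:K\to K$ restricts to an automorphism of $\kappa$ of some finite order $r$. Then $\sigma^r$ is a $\kappa$-embedding and $K|\sigma^r(K)$ is finite separable. By Fact 2.2 with $X'=X$, the map $\sigma^r$ is onto. So $\jmath$ is onto, and $K\cong L$. This proves Theorem A. ∎

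### B) The geometric variant

Algebraically closed fields of equal characteristic are elementarily equivalent, so assertion (1) is proved. By Fact 2.1, a single formula defines $\kappa$ in $K$ and $\lambda$ in $L$. We may therefore quantify over constants in both fields.

Suppose $K|\kappa$ is of general type, and choose $X$ and $m$ satisfying $(\ast)$. By $(\ast\ast)$ we can write $K=\kappa(t,y)$. Take $F$, $n$ and $R$ as in Fact 2.3.

Let $M|\mu$ be either $K|\kappa$ or $L|\lambda$. A *solution in $M$* is a triple $(h,u,z)$, consisting of a homomorphism $h:R\to\mu$, a tuple $u\in M^d$ and an element $z\in M$, such that
$$\operatorname{Ind}(u)\quad\text{and}\quad F^h(u,z)=0 .$$
Fix a finite presentation of $R$ over $k$. Then $h$ is just a tuple of constants satisfying finitely many equations with integer coefficients. So *the same formula defines the solutions in $K$ and in $L$*. The inclusion $R\subset\kappa$, together with $(t,y)$, is a solution in $K$.

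For any solution, $(\ast\ast)$ and Fact 2.3 show that $\mu(u,z)$ is the function field of $X_h$. It has degree $n$ over $\mu(u)$, and $M$ is finite separable over it.

**Claim 1.** *Every solution in $M$ satisfies $M=\mu(u,z)$.*

*Proof.* For $M=K$ this is Fact 2.2 with $X'=X_h$. In particular, $[K:\kappa(u)]=n$ for every solution in $K$.

Suppose the claim fails for a solution in $L$. Then $[L:\lambda(u)]>n$. A primitive element $w$ of $L|\lambda(u)$ satisfies $G(u,w)=0$ for an irreducible $G\in\lambda[T,Y]$ with $\deg_YG>n$. Let $B$ be the total degree of $G$. Irreducibility in bounded degree is a first-order condition on the coefficients, so the following is a sentence true in $L$:

> There are a solution $(h,u,z)$, an element $w$, and an irreducible polynomial $G$ over the constants, of total degree at most $B$, with $\deg_YG>n$ and $G(u,w)=0$.

It is then true in $K$. There $u$ is algebraically independent over $\kappa$, so Gauss's lemma gives $[\kappa(u,w):\kappa(u)]>n$. This contradicts $[K:\kappa(u)]=n$. ∎

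**Claim 2.** *There are solutions $(h,u,z)$ in $K$ and $(h',u',z')$ in $L$ with $\ker h=\ker h'$.*

*Proof.* Every ideal $\mathfrak a$ of $R$ is finitely generated. Hence "there is a solution whose homomorphism vanishes on $\mathfrak a$" is a sentence.

As $R$ is noetherian, we can choose a solution $(h,u,z)$ in $K$ with $\ker h$ maximal among the kernels of all solutions in $K$. Taking $\mathfrak a=\ker h$, we find a solution $(h',u',z')$ in $L$ with $\ker h'\supset\ker h$. Taking $\mathfrak a=\ker h'$, we find a solution in $K$ whose kernel contains $\ker h'$. Maximality forces $\ker h'=\ker h$. ∎

For these two solutions put
$$\kappa_0=\operatorname{Quot}h(R),\quad K_0=\kappa_0(u,z),\qquad \lambda_0=\operatorname{Quot}h'(R),\quad L_0=\lambda_0(u',z').$$
Claim 1 gives $K=K_0\kappa$ and $L=L_0\lambda$. Claim 2 gives an isomorphism $\sigma_0:\kappa_0\to\lambda_0$ with $\sigma_0h=h'$, and this carries $F^h$ to $F^{h'}$. Both polynomials are irreducible, and both $u$ and $u'$ are algebraically independent over the constants. So $\sigma_0$ extends by $(u,z)\mapsto(u',z')$ to an isomorphism $K_0|\kappa_0\cong L_0|\lambda_0$.

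Finally, suppose $\kappa\cong\lambda$. The fields $\kappa_0$ and $\lambda_0$ have the same *finite* transcendence degree over $k$, so $\operatorname{td}(\kappa|\kappa_0)=\operatorname{td}(\lambda|\lambda_0)$. Hence $\sigma_0$ extends to an isomorphism $\kappa\to\lambda$. This still carries $F^h$ to $F^{h'}$, so it extends to
$$K\cong\operatorname{Quot}\big(\kappa[T,Y]/(F^h)\big)\;\xrightarrow{\ \sim\ }\;\operatorname{Quot}\big(\lambda[T,Y]/(F^{h'})\big)\cong L .$$
This proves Theorem B. ∎
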